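\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\FF{{\mathbb F}}
\def\KK{{\mathbb K}}
\def\C{{\mathcal C}}
\def\diag{\mathop{\mathrm{diag}}\nolimits}
\def\lra{\leftrightarrow}

\begin{document}

\title{On simple rings determined by their commuting graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a unital simple ring with a nontrivial idempotent, other than the ring of $2\times2$ matrices over a field, is determined among all simple rings by its commuting graph, up to isomorphism or anti-isomorphism. More precisely, the prime rings with the same commuting graph are exactly the central orders in the ring and in its opposite. No restriction is placed on the center, the characteristic, or the dimension.
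\end{abstract}

\keywords{Commuting graph, Isomorphism problem, Simple ring, Prime ring, Centralizer, Idempotent, Extended centroid.}
\subjclass[2020]{16N60, 15A27, 05C25, 15A86}

\maketitle

\section{Introduction and preliminaries}

The commuting graph of a ring records which pairs of elements commute, and nothing else. Sums, products, and the values of nonzero commutators are all forgotten. The isomorphism problem asks when the ring can nevertheless be recovered from its graph.

For finite rings this problem has been approached by counting. Akbari, Ghandehari, Hadian, and Mohammadian~\cite{AGHM} solved it within the class of finite semisimple rings. They conjectured that $M_n(\FF)$, with $\FF$ finite, is determined by its graph among all unital rings; see~\cite{Moh} for $n=2$ and~\cite{SS} for even $n$. Less is known about infinite rings. If $M_n(\FF)$ and $M_m(\mathbb E)$ have isomorphic commuting graphs, then $n=m$ and $|\FF|=|\mathbb E|$, see~\cite{ABM}. Over an algebraically closed field, Dolinar, Kuzma, and Oblak~\cite{DKO} recognized rank-one and semisimple matrices from distances in the graph. Bijections of $M_n(\FF)$ which preserve commutativity in both directions were studied by \v Semrl~\cite{Semrl} over the complex field, and in~\cite{DGKO} over fields with sufficiently many elements. Assuming the generalized continuum hypothesis, Kuzma~\cite{Kuzma} proved that the commuting graph of $B(H)$ determines the dimension of the Hilbert space $H$. In these results on infinite rings, both rings are known in advance to be full algebras of matrices or operators. For abstract prime algebras there is the theorem of Bre\v sar~\cite{Bresar} on commutativity preserving maps; see~\cite{BEPV} for recent developments. That theory needs the map to be linear or at least additive, which a graph isomorphism need not be.

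Here we solve the isomorphism problem for all unital simple rings with a nontrivial idempotent. Our main result, Theorem~\ref{thm:main}, says the following. \emph{If $A$ is such a ring, and is not the ring of $2\times 2$ matrices over a field, then a prime ring has the same commuting graph as $A$ if and only if it is isomorphic or anti-isomorphic to a central order in $A$.} In particular, a simple ring with this graph is isomorphic to $A$ or to its opposite. The second ring is not assumed to have an identity, idempotents, or even zero divisors. The theorem covers matrix rings over arbitrary division rings, and also rings without minimal one-sided ideals, such as matrix rings over complex Weyl algebras and unital simple $C^*$-algebras with a nontrivial projection. It extends to centrally closed prime rings with three full idempotents, for example to $B(H)$. Unless $A$ consists of $2\times2$ matrices over a division ring, we can moreover treat all semiprime rings with the same graph. We end with examples which explain the hypotheses.

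The proof has three stages. We first show that the graph recognizes idempotents. Next, we recover addition in $eA(1-e)$ from the idempotents $e+y$, where $y\in eA(1-e)$. Finally, we recover multiplication.

We now fix the terminology. Rings are associative and need not be unital, and $[x,y]=xy-yx$. The vertices of the commuting graph $\Gamma(R)$ are the noncentral elements of $R$, and two distinct vertices are adjacent if they commute. We write $\C_R(\Omega)$ for the set of elements of $R$ which commute with every element of $\Omega$. As in~\cite{DKO}, $x\sim y$ means that $\C_R(x)=\C_R(y)$. For an idempotent $e$ of a unital ring $A$ we put $e^\perp=1-e$. It is \emph{nontrivial} if $e\ne0,1$, and \emph{full} if $AeA=A$. If the center $\FF$ of $A$ is a field, a subring $R\subseteq A$ is a \emph{central order} if for every $a\in A$ there is a nonzero $c\in R\cap\FF$ with $ca\in R$. Thus $M_n(\mathbb Z)$ is a central order in $M_n(\mathbb Q)$.

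Let $R$ be a prime ring. Its extended centroid $\KK$ is the center of its symmetric Martindale ring of quotients, and is a field. Inside that ring, let $Q$ be the unital $\KK$-algebra generated by $R$. We use two standard facts, see~\cite{Mart69} and~\cite[Chapter~2]{BMM}. First, given finitely many $q_i\in Q$, there is a nonzero ideal $I$ of $R$ with all $q_iI$, $Iq_j$, and $q_iIq_j$ contained in $R$. \emph{The letter $I$ will always denote a nonzero ideal, so small that the expressions at hand lie in $R$.} Second, Martindale's lemma states that, for $a_i,b_i\in Q$,
\begin{equation}\label{eq:mart}
\sum a_irb_i=0\ \text{ for all } r\in I\quad\Longrightarrow\quad \sum a_i\otimes b_i=0\ \text{ in } Q\otimes_\KK Q .
\end{equation}
In particular, $aIb=0$ forces $a=0$ or $b=0$, and the center of $R$ is $R\cap\KK$. Also, for $x\in Q$ and nonzero $a,b\in Q$,
\begin{equation}\label{eq:eigen}
[x,aIb]=0\quad\Longrightarrow\quad xa=\mu a\ \text{ and }\ bx=\mu b\ \text{ for some }\mu\in\KK .
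\end{equation}
A unital prime ring is \emph{centrally closed} if $Q=R$. Unital simple rings and the algebras $B(H)$ are centrally closed.

For $\Omega\subseteq Q$ let $\Omega''=\C_Q(\C_R(\Omega))$. This is a subalgebra containing $\Omega$, and for centrally closed rings it is the usual double centralizer. For a nontrivial idempotent $f\in Q$ put
$$N_f=\KK+fQf^\perp,\qquad T_f=R\cap fQf^\perp\supseteq fIf^\perp .$$
We call $t\in fQf^\perp$ \emph{reversible} if $tw=f$ and $wt=f^\perp$ for some $w\in f^\perp Qf$.

It is convenient to ignore the sizes of the equivalence classes. A map $\phi\colon R\to A$ between rings is a \emph{commutation equivalence} if
$$[x,y]=0\iff[\phi(x),\phi(y)]=0\qquad(x,y\in R),$$
and every $a\in A$ is equivalent to some $\phi(x)$. An isomorphism $\Gamma(R)\to\Gamma(A)$, extended by zero on the center, is an example. Commutation equivalences preserve $\sim$ and can be composed. Any map $\psi\colon A\to R$ with $\phi(\psi(a))\sim a$ for all $a$ is again a commutation equivalence. For $B\subseteq A$ we write $\widehat B=\phi^{-1}(B)$. Then $B\mapsto\widehat B$ is a bijection from the centralizers of subsets of $A$ onto the centralizers of subsets of $R$, which respects inclusions and the operation of taking the centralizer. In particular, \emph{if $B$ is a centralizer, then $\widehat B$ is a subring}.

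\section{Results}

In this section $A$ is a unital centrally closed prime ring with center $\FF$, and, except in the final example, $A\not\cong M_2(\FF)$. Unless stated otherwise, $R$ is a prime ring, with $\KK$ and $Q$ as above. We begin with three general lemmas. The first one applies to $A$ as well as to $R$.

\begin{lemma}\label{lem:cent}
Let $f\in Q$ be a nontrivial idempotent.
\begin{itemize}
\item[(i)] $f''=\KK+\KK f$, and $t''=\KK+\KK t$ for every nonzero $t\in Q$ with $t^2=0$.
\item[(ii)] If $0\ne t\in fQf^\perp$, then $\{f,t\}''\subseteq\KK+\KK f+\KK t+f^\perp Qf$. If $t$ is not reversible, then $\{f,t\}''=\KK+\KK f+\KK t$.
\item[(iii)] $\C_R(T_f)=R\cap N_f$.
\item[(iv)] If $f_1\in Q$ is a nontrivial idempotent and $R\cap N_{f_1}=R\cap N_f$, then $f_1\in f+fQf^\perp$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) An element $x\in f''$ commutes with $fIf$ and $f^\perp If^\perp$, so $xf\in\KK f$ and $xf^\perp\in\KK f^\perp$ by~\eqref{eq:eigen}. An element $x\in t''$ commutes with $tr+rt$ for $r\in I$. Hence $xt\otimes1+x\otimes t=t\otimes x+1\otimes tx$, and so $x\in\KK+\KK t$.

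(ii) Let $x\in\{f,t\}''$. The elements $trf+f^\perp rt$, $r\in I$, commute with $f$ and $t$. Therefore
$$xt\otimes f+xf^\perp\otimes t=t\otimes fx+f^\perp\otimes tx .$$
It follows that $xf^\perp\in\KK t+\KK f^\perp$ and $fx\in\KK f+\KK t$, which is the first claim. For the second we may thus assume that $x\in f^\perp Qf$. The identity then gives $xt=\mu f^\perp$ and $tx=\mu f$, and $\mu=0$ because $t$ is not reversible. Now $xIf^\perp$ commutes with $f$ and $t$, hence with $x$. This gives $xIx=0$, so $x=0$.

(iii) Apply~\eqref{eq:eigen} to $fIf^\perp$.

(iv) The nilpotent elements of $R\cap N_f$ form $T_f$, so $T_{f_1}=T_f$. Hence $f_1-f$ annihilates $fIf^\perp$ on both sides, and $(f_1-f)f=0=f^\perp(f_1-f)$.
\end{proof}

\begin{lemma}\label{lem:prop}
Let $g_1,g_2$ be additive maps from an abelian group $G$ to a vector space. Suppose that $g_1(x)$ and $g_2(x)$ are linearly dependent for every $x$, and that $g_1(G)$ spans a space of dimension at least two. Then $g_2=cg_1$ for a scalar $c$.
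\end{lemma}
\begin{proof}
If $g_1(x)\ne0$, write $g_2(x)=c_xg_1(x)$. If $g_1(x)$ and $g_1(y)$ are independent, then $c_x=c_{x+y}=c_y$. Two proportional nonzero values can be compared with a third one, so $c_x$ is constant. Finally, the complement of the proper subgroup $\ker g_1$ generates $G$.
\end{proof}

The next lemma is a version of the fundamental theorem of projective geometry in which the domain is only an abelian group. The argument is the classical one, cf.~\cite{Faure}. By a line we mean a one-dimensional subspace.

\begin{lemma}\label{lem:ftpg}
Let $G$ be an abelian group and $W$ a vector space over $\FF$ with $\dim W\ge3$. Suppose $\pi$ assigns to each $x\in G$ a subspace of $W$ of dimension at most one, so that $\pi(0)=0$, every line occurs, and $\pi(x\pm y)\subseteq\pi(x)+\pi(y)$. Then there is an additive map $\theta\colon G\to W$ with $\pi(x)=\FF\theta(x)$ for all $x$.
\end{lemma}
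\begin{proof}
The elements with $\pi(x)=0$ form a subgroup, and $\pi$ is constant on its cosets. So we may assume that this subgroup is zero. Call nonzero elements independent if their lines are. For independent $x,y$, the line $\pi(x+y)$ differs from $\pi(x)$ and $\pi(y)$, so it is the graph of a linear bijection $L_{yx}\colon\pi(x)\to\pi(y)$. Clearly $L_{xy}=L_{yx}^{-1}$.

Let $x,y,z$ be independent, $0\ne u\in\pi(x)$, $v=L_{yx}u$, and $w=L_{zx}u$. Then
\begin{equation}\label{eq:three}
\pi(x+y+z)=\bigl(\FF(u+v)+\FF w\bigr)\cap\bigl(\FF(u+w)+\FF v\bigr)=\FF(u+v+w),
\end{equation}
and therefore $\pi(y+z)=(\FF v+\FF w)\cap(\FF u+\FF(u+v+w))=\FF(v+w)$. Thus $L_{zy}L_{yx}=L_{zx}$. The same relation holds when the three lines are distinct but coplanar, since each map factors through a line $\pi(s)$ outside their plane. If $\pi(x)=\pi(y)$, define $L_{yx}=L_{ys}L_{sx}$ with any $s$ independent of $x$. Two independent choices of $s$ give the same map, and hence all choices do. Factoring through a line different from $\pi(x),\pi(y),\pi(z)$, we now get $L_{zy}L_{yx}=L_{zx}$ for all nonzero $x,y,z$.

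Fix $x_0\ne0$ and $0\ne u_0\in\pi(x_0)$. Put $\theta(0)=0$ and $\theta(x)=L_{xx_0}u_0$. If $x,y$ are independent, complete them to an independent triple $x,y,z$. By~\eqref{eq:three}, $\theta(x+y)=L_{x+y,z}\theta(z)=\theta(x)+\theta(y)$. If $\pi(x)=\pi(y)\ne0$, take $z$ independent of $x$. Then
\begin{equation}\label{eq:dep}
\theta(x+y)+\theta(z)=\theta(x+y+z)=\theta(x)+\theta(y+z)=\theta(x)+\theta(y)+\theta(z),
\end{equation}
so $\theta$ is additive.
\end{proof}

In Lemmas~\ref{lem:T}--\ref{lem:infinite}, $\phi\colon R\to A$ is a commutation equivalence, $e\in A$ is a nontrivial idempotent, and $h\in R$ satisfies $\phi(h)\sim e$. We put
$$Y^+=eAe^\perp,\qquad Y^-=e^\perp Ae,\qquad N=N_e=\FF+Y^+ .$$
By Lemma~\ref{lem:cent}(iii), $N$ is its own centralizer, and clearly $N\cap\C_A(e)=\FF$. So $\widehat N$ is its own centralizer, and $\widehat N\cap\C_R(h)$ is the center of $R$.

Observe also that $\dim Y^+\ge2$. Indeed, $eAe$ and $e^\perp Ae^\perp$ act faithfully on $Y^+$, so both would be one-dimensional if $Y^+=\FF y$. Since $yY^-y\ne0$, the element $y$ would be reversible, and $A\cong M_2(\FF)$.

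Our first goal is to show that $h$ is a linear combination of $1$ and an idempotent. We start by producing square-zero elements in $R$.

\begin{lemma}\label{lem:T}
Suppose $A$ is not a ring of $2\times2$ matrices over a division ring. Let $R$ be prime or, more generally, semiprime without nonzero central ideals. Then the additive group
$$T=\{t\in\widehat N;\ ht\in\widehat N,\ th\in\widehat N\}$$
satisfies $T^2=0$ and $\C_R(T)=\widehat N$, and it contains two inequivalent noncentral elements.
\end{lemma}
\begin{proof}
Call a subspace $U\subseteq Y^+$ admissible if $\dim U\ge2$ and $U$ contains no reversible element. We claim that the centralizer of the union of all admissible subspaces is $N$. This is clear if $Y^+$ is admissible. Otherwise we can write $A=M_2(S)$ and $e=E_{11}$, where $S$ is prime and is not a division ring. Some nonzero $s\in S$ has neither a left nor a right inverse, because if $ab=1\ne ba$, then $1-ba$ is such an element. Let $y=sE_{12}$. The ring $S\neq\FF$ acts faithfully on $sS$ and on $Ss$, so $yAe^\perp$ and $eAy$ are admissible. If $a$ commutes with both, then~\eqref{eq:eigen} gives $ay=\mu y$, $e^\perp a=\mu e^\perp$, and $ae=\nu e$. As $ey=y$, we get $\mu=\nu$ and $a\in N$. This proves the claim.

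Fix an admissible $U$, and let $P=\FF+\FF e+U$ and $W=P/\FF$. For $x\in\widehat P$ let $\pi(x)$ be the span of the image of $\phi(x)$ in $W$. By Lemma~\ref{lem:cent}(i), $a''=\FF+\FF a$ for every $a\in P$, so every line of $W$ occurs. We show that for $x,y\in\widehat P$ the elements $x\pm y$ and $xy$ lie in $\widehat P$, and
\begin{equation}\label{eq:pi}
\pi(x\pm y)\subseteq\pi(x)+\pi(y),\qquad \pi(xy)\subseteq\pi(x)+\pi(y).
\end{equation}
If $x$ or $y$ is outside $\widehat N$, then $\FF+\FF\phi(x)+\FF\phi(y)=\FF+\FF(e+u_0)+\FF u$ with $u_0,u\in U$. This is conjugate to $\FF+\FF e+\FF u$ by $1+u_0$, so it is a centralizer by Lemma~\ref{lem:cent}. Its preimage is a subring, and~\eqref{eq:pi} follows. If $x,y\in\widehat N$, we use first $x\pm y=((h+x)\pm y)-h$, and then $xy=(h+x)y-hy$. These give~\eqref{eq:pi} with $\pi(h)$ added on the right. That term can be dropped, since $x\pm y$ and $xy$ lie in $\widehat N$.

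Let $\theta\colon\widehat P\to W$ be given by Lemma~\ref{lem:ftpg}. Its kernel is the center of $R$. By Lemma~\ref{lem:prop}, applied in $W/\FF\theta(x)$, there are scalars $\lambda(x),\rho(x)$ such that
$$\theta(xy)\equiv\lambda(x)\theta(y),\qquad\theta(yx)\equiv\rho(x)\theta(y)\pmod{\FF\theta(x)}$$
for all $y\in\widehat P$. Given $x,x'$, choose $y$ with $\theta(y)\notin\FF\theta(x)+\FF\theta(x')$ and compute modulo this subspace. This shows that $\lambda,\rho\colon\widehat P\to\FF$ are additive and multiplicative, so they vanish on commutators. Moreover,
\begin{equation}\label{eq:leibniz}
\theta(xy)=\lambda(x)\theta(y)+\rho(y)\theta(x).
\end{equation}
Indeed, the difference of the two sides is additive in $y$ and lies in $\FF\theta(x)\cap\FF\theta(y)$. It vanishes for $y$ outside a proper subgroup, and hence for all $y$.

Let $x\in\widehat P\cap\widehat N$ be noncentral. Since $\dim U\geq2$, it commutes with some $y\in\widehat P$ with $\theta(y)\notin\FF\theta(x)$. So $\lambda(x)=\rho(x)$ by~\eqref{eq:leibniz}. The element $t=[h,x]$ is nonzero, and~\eqref{eq:leibniz} gives
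$$\theta(t)=(\lambda(h)-\rho(h))\theta(x),\qquad\theta(ht)=\lambda(h)\theta(t),\qquad\theta(th)=\rho(h)\theta(t).$$
Thus $t\in T$. If $\theta(t)=0$, then $t$ and $th$ are central and $t^2=[th,x]=0$, which is impossible in a semiprime ring. Therefore $t\sim x$. We have shown that every nonzero element of an admissible subspace is equivalent to an element of $\phi(T)$. Hence $T$ contains two inequivalent noncentral elements, and $\C_R(T)=\widehat N$.

Finally, let $z=tt'$ with $t,t'\in T$. Since $\widehat N$ is commutative,
$$hz=t'(ht)=(t'h)t=zh .$$
So $z$ and $hz=(ht)t'$ lie in $\widehat N\cap\C_R(h)$ and are central. It follows that $z[h,R]=0$. For $x\in\widehat N$ we now get $zx\in\widehat N\cap\C_R(h)$, so also $z[x,R]=0$. Thus $zR$ commutes with $h$ and $\widehat N$. It is a central ideal, and $z=0$.
\end{proof}

\begin{lemma}\label{lem:idem}
There is a unique nontrivial idempotent $f\in Q$ such that $h\in\KK+\KK f$ and $\widehat N=R\cap N_f$.
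\end{lemma}
\begin{proof}
The first condition determines the pair $\{f,f^\perp\}$, and $R\cap N_f\ne R\cap N_{f^\perp}$. This gives uniqueness. For existence we distinguish two cases.

{\bf Case 1: $A$ is not a ring of $2\times 2$ matrices over a division ring.} Let $T$ be as in Lemma~\ref{lem:T} and $0\ne t\in T$. Then $\phi(t)\sim y$ for a nonzero $y\in Y^+$. By Lemma~\ref{lem:cent},
$$\phi(ht)\in\{e,y\}''\cap N=y'',$$
so $ht\in t''=\KK+\KK t$. As $(ht)t=0$, we get $ht\in\KK t$. Similarly, $th\in\KK t$. By Lemma~\ref{lem:prop} there are $\alpha,\beta\in\KK$ with $ht=\alpha t$ and $th=\beta t$ for all $t\in T$. Here $\alpha\ne\beta$, since $T$ is not central. Put $f=(h-\beta)/(\alpha-\beta)$, so that $ft=t$ and $tf=0$ for $t\in T$.

The element $g=f^2-f$ commutes with $h$ and annihilates $T$ on both sides. So for $r\in I$ the elements $grg$, $hgrg$, and $grgh$ lie in $\C_R(T)=\widehat N$. That is, $gIg\subseteq T$, whence $(fg-g)Ig=0=gIgf$. If $g\ne0$, this gives $g=fg=gf=0$. Thus $f$ is an idempotent. Now $T\subseteq T_f\subseteq\C_R(T)=\widehat N$, and taking centralizers we obtain $\widehat N=\C_R(T_f)=R\cap N_f$.

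{\bf Case 2: $A=M_2(D)$ for a noncommutative division ring $D$.} We may assume $e=E_{11}$. The diagonal algebras $B_1=D\oplus\FF$ and $B_2=\FF\oplus D$ are centralizers of each other. So $R_i=\widehat{B_i}$ are noncommutative subrings of $\C_R(h)$ which commute with each other. The following two properties are immediate in $A$ and pass to $R$.
\begin{itemize}
\item[(a)] If $u\in R_1\cup R_2$ is not central in $R$, then $\C_R(u)\subseteq\C_R(h)$.
\item[(b)] For every $x\in\C_R(h)$ there is $x_1\in R_1$ with $\C_{R_1}(x)=\C_{R_1}(x_1)$.
\end{itemize}
Choose noncommuting $a_i,b_i\in R_i$, and put $w=[a_2,b_2]$ and $x=a_1a_2+b_1b_2$. If $r\in\C_{R_1}(x)$, then $[r,a_1]a_2+[r,b_1]b_2=0$. Taking commutators with $b_2$ and $a_2$ gives $[r,a_1]w=[r,b_1]w=0$. Suppose no nonzero element of $R_1$ annihilates $w$. Taking $r=x_1$ we get $[x_1,a_1]=0$. By (b) we may then take $r=a_1$, and get $[a_1,b_1]=0$, a contradiction.

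So $uw=wu=0$ for some nonzero $u\in R_1$. As $R$ is prime, neither $u$ nor $w$ is central. By (a), $h$ commutes with $wRw\subseteq\C_R(u)$, so $hw=wh=\alpha w$ for some $\alpha\in\KK$. Let $g=h-\alpha$. Then $gIg\subseteq\C_R(w)\subseteq\C_R(h)$, and~\eqref{eq:eigen} gives $g^2\in\KK g$.

Assume that $g^2=0$. We first find $m\in R\setminus\KK g$ with $m^2=mg=gm=0$. If $gIg\not\subseteq\KK g$, take $m\in gIg$. Otherwise write $grg=\mu(r)g$ for $r\in I$. The elements
$$m=gr_1gr_2-gr_2gr_1=\mu(r_1)gr_2-\mu(r_2)gr_1\qquad(r_1,r_2\in I)$$
satisfy the three equations. If all of them were in $\KK g$, then $gI$ would span a $\KK$-space of dimension at most two, on which $R$ acts faithfully from the right. Then $\C_R(h)$ would be commutative, which it is not. So $m$ exists.

Since $m\in\C_R(h)\setminus h''$, we have $\phi(m)=\diag(d_1,d_2)$ with, say, $d_1\notin\FF$. Choose $m_1\in R$ with $\phi(m_1)\sim\diag(d_1,0)$. Then $m_1\in\{g,m\}''$ and $\C_R(m_1)\subsetneq\C_R(h)$. The element $m_1$ commutes with $sIs'$ for all $s,s'\in\{g,m\}$. By~\eqref{eq:eigen}, there is $\gamma\in\KK$ such that $m_0=m_1-\gamma$ annihilates $g$ and $m$ on both sides. Then $m_0Ig$ commutes with $g$ and $m$, hence with $m_0$. So $m_0^2Ig=0$ and $m_0^2=0$. But now $h\in m_0''=\KK+\KK m_0$, so $h\sim m_1$, a contradiction.

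Hence $g^2\ne0$, and $h\in\KK+\KK f$ for a nontrivial idempotent $f$. By Lemma~\ref{lem:cent}(iii), $R\cap N_f$ is its own centralizer, so it equals $\widehat B$ for a subalgebra $B=\C_A(B)$. For nonzero $t\in fQf^\perp$, the elements of $\{f,t\}''$ which commute with $f$ lie in $f''$, by Lemma~\ref{lem:cent}(ii). Consequently $\{e,a\}''\cap\C_A(e)=\FF+\FF e$ for every $a\in B$. Applying this to $eae$ and $e^\perp ae^\perp$, we see that all matrices in $B$ have their diagonal entries in $\FF$. In particular, $a_{12}b_{21}\in\FF$ for $a,b\in B$.

No conjugate of $B$ lies in $M_2(\FF)$, because the centralizer of $M_2(\FF)$ is not commutative. Suppose that $a_{12}\ne0\ne b_{21}$ for some $a,b\in B$. After a diagonal conjugation we have $a_{12}=1$, and then $B\subseteq M_2(\FF)$. So $B$ is upper or lower triangular. If some $a\in B$ had distinct diagonal entries, a unitriangular conjugation would diagonalize $a$, hence all of $B$, and again bring $B$ into $M_2(\FF)$. Therefore $B$ is contained in $N_e$ or in $N_{e^\perp}$, and equality holds as $B=\C_A(B)$. The idempotents $f$ and $f^\perp$ give different algebras $B$, so one of them gives $N_e$.
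\end{proof}

We denote the idempotent from Lemma~\ref{lem:idem} by $e^*$. By Lemma~\ref{lem:cent}(i) it does not depend on the choice of $h$. Since $e\sim e^\perp$ and $N_e\ne N_{e^\perp}$, we have $(1-e)^*=1-e^*$.

For $a\in A$ and $q\in Q$ we write $a\lra q$ if there is $x\in R$ with $\phi(x)\sim a$ and $\KK+\KK x=\KK+\KK q$. For example, $e\lra e^*$. If $a_i\lra q_i$ for $i=0,1,2$, then
\begin{equation}\label{eq:transfer}
\begin{gathered}
{}[a_1,a_2]=0\iff[q_1,q_2]=0,\\
a_0\in\{a_1,a_2\}''\iff q_0\in\{q_1,q_2\}''.
\end{gathered}
\end{equation}
From now on $f=e^*$, and $M^+$, $M^-$ are the $\KK$-spans of $T_f$, $T_{f^\perp}$. Since $T_fRT_f\subseteq T_f$ and $T_f^2=0$, we have $M^+QM^+\subseteq M^+$, and likewise for $M^-$. We can now recover addition.

\begin{lemma}\label{lem:add}
There is an additive bijection $\sigma\colon Y^+\to M^+$ such that, for all $y\in Y^+$,
$$(e+y)^*=f+\sigma(y),\qquad y\lra\sigma(y),\qquad\sigma(\FF y)=\KK\sigma(y).$$
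Every $\sigma(y)$ is a scalar multiple of an element of $T_f$.
\end{lemma}
\begin{proof}
Since $N_{e+y}=N_e$, Lemma~\ref{lem:cent}(iv) shows that $\sigma(y):=(e+y)^*-f$ lies in $fQf^\perp$. Let $y\ne0$ and $\phi(x)\sim y$. Then $x\in R\cap N_f$, so $t=[h,x]$ lies in $T_f$ and $y\lra t$. We have $e+y\in\{e,y\}''\setminus e''$. By~\eqref{eq:transfer} and Lemma~\ref{lem:cent}(ii), $\sigma(y)$ is a nonzero multiple of $t$. Hence $y\lra\sigma(y)$. By Lemma~\ref{lem:cent}(i), two elements of $Y^+$ are linearly independent over $\FF$ if and only if their images are linearly independent over $\KK$.

The same argument with $e+y_1$ in place of $e$ gives $y\lra\sigma(y+y_1)-\sigma(y_1)$, so this difference lies in $\KK\sigma(y)$. For independent $y,y_1$ we obtain
$$\sigma(y+y_1)-\sigma(y)-\sigma(y_1)\in\KK\sigma(y)\cap\KK\sigma(y_1)=0 .$$
Since $\dim Y^+\ge2$, the calculation~\eqref{eq:dep} shows that $\sigma$ is additive. It is then injective. By Lemma~\ref{lem:prop} there is a map $\iota\colon\FF\to\KK$ with $\sigma(\alpha y)=\iota(\alpha)\sigma(y)$ for all $\alpha$ and $y$.

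Let $t\in T_f$. The automorphism $\kappa(q)=(1-t)q(1+t)$ of $Q$ maps $R$ onto itself, fixes $N_f$ pointwise, and sends $f$ to $f+t$. Choose $\psi\colon A\to R$ with $\phi(\psi(a))\sim a$. Then $\chi=\phi\kappa^{-1}\psi$ is a commutation equivalence from $A$ to $A$, and $\chi^{-1}(N_e)=N_e$. By Lemma~\ref{lem:idem}, applied to $\chi$, there is an idempotent $p\in A$ with $\chi(p)\sim e$ and $N_p=N_e$. By Lemma~\ref{lem:cent}(iv), $p=e+y$ with $y\in Y^+$. Moreover $\psi(p)\sim\kappa(h)$, so $p\lra f+t$. Thus $f+t$ equals $f+\sigma(y)$ or $1-f-\sigma(y)$. The latter is impossible, so $t=\sigma(y)$.

We have shown that $T_f\subseteq\sigma(Y^+)\subseteq M^+$. Given $c\in\KK$, choose a nonzero $t\in T_f$ with $ct\in T_f$. The preimages of $t$ and $ct$ are proportional, so $c\in\iota(\FF)$. Hence $\iota$ is surjective, and the remaining claims follow.
\end{proof}

Applied to $e^\perp$, the lemma gives an additive bijection $\tau\colon Y^-\to M^-$ with the same properties. We say that a pair of additive bijections $\sigma\colon Y^+\to M^+$, $\tau_1\colon Y^-\to M^-$ is \emph{multiplicative} if one of the identities
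\begin{align}
\sigma(y_1zy_2)&=\sigma(y_1)\tau_1(z)\sigma(y_2),\label{eq:hom}\\
\sigma(y_1zy_2)&=\sigma(y_2)\tau_1(z)\sigma(y_1)\label{eq:anti}
\end{align}
holds for all $y_1,y_2\in Y^+$ and $z\in Y^-$. Such a pair determines both rings.

\begin{lemma}\label{lem:order}
Suppose $e$ and $e^\perp$ are full and a multiplicative pair exists. Then $Q$ is isomorphic or anti-isomorphic to $A$, and $R$ is a central order in $Q$.
\end{lemma}
\begin{proof}
Identity~\eqref{eq:anti} is identity~\eqref{eq:hom} for the opposite ring of $A$ and its idempotent $e^\perp$. So for the first claim we may assume~\eqref{eq:hom}. Expanding $\sigma(y_1z_1yz_2y_2)$ in two ways and using $M^+\supseteq fIf^\perp$, we get
$$\tau_1(z_1yz_2)=\tau_1(z_1)\sigma(y)\tau_1(z_2).$$
By fullness, each $a\in eAe$ is a sum $\sum y_iz_i$ with $y_i\in Y^+$ and $z_i\in Y^-$. The element $\Psi(a)=\sum\sigma(y_i)\tau_1(z_i)$ of $fQf$ satisfies
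$$\Psi(a)\sigma(y)=\sigma(ay),\qquad\tau_1(z)\Psi(a)=\tau_1(za).$$
An element of $fQf$ is determined by its action on $M^+$. So $\Psi$ is a well defined homomorphism on $eAe$, with $\Psi(e)=f$. Define $\Psi$ on $e^\perp Ae^\perp$ in the same way, and let $\Psi=\sigma$ on $Y^+$ and $\Psi=\tau_1$ on $Y^-$. By the above relations, $\Psi\colon A\to Q$ is a unital homomorphism. Its kernel is an ideal which meets $Y^+$ trivially, so it is zero. Since $f\in M^+M^-$ and $f^\perp\in M^-M^+$, we have $fQf^\perp\subseteq M^+QM^+\subseteq M^+$. Similarly $f^\perp Qf=M^-$, and then $fQf=M^+M^-$ and $f^\perp Qf^\perp=M^-M^+$. Hence $\Psi$ is surjective.

Let $O^+$ be the ring of all $c\in\KK$ with $cT_f\subseteq T_f$, and define $O^-$ likewise with $T_{f^\perp}$. Write $h=\beta+\delta f$. By Lemma~\ref{lem:add}, for each $s\in M^+$ the ring $R$ contains an element $h_1=\beta_1+\delta_1(f+s)$ with $\delta_1\ne0$. For $t\in T_f$ we have $[h,t]=\delta t$ and $[h_1,t]=\delta_1t$, so $\delta,\delta_1\in O^+$. Moreover, $\delta\delta_1s=[h,h_1]\in T_f$. It follows that any finite subset of $M^+$ is multiplied into $T_f$ by a nonzero element of $O^+$. The same holds for $M^-$.

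Given $q\in Q$, write $1$ and $q_0=fqf+f^\perp qf^\perp$ as sums of products $ss'$ and $s's$, with $s\in M^+$ and $s'\in M^-$. Choose nonzero $a\in O^+$ and $b\in O^-$ which multiply all these factors, and also $fqf^\perp$ and $f^\perp qf$, into $T_f$ and $T_{f^\perp}$ respectively. Then $a^ib^j$ and $a^ib^jq_0$ lie in $R$ for all $i,j\ge1$. Hence $a^2b^2\in R\cap\KK$ and
$$a^2b^2q=a^2b^2q_0+(ab^2)(afqf^\perp)+(a^2b)(bf^\perp qf)\in R .$$
So $R$ is a central order in $Q$.
\end{proof}

It remains to find a multiplicative pair. The next three lemmas do this under different hypotheses. The first one uses three idempotents, in the tradition of Martindale's work on Lie isomorphisms~\cite{Mart63}.

\begin{lemma}\label{lem:threeidem}
Suppose $1=e_1+e_2+e_3$, where the $e_i$ are orthogonal full idempotents, and $e=e_1$. Then, possibly after replacing $R$ by its opposite, the pair $(\sigma,\tau)$ is multiplicative.
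\end{lemma}
\begin{proof}
Let $A_{ij}=e_iAe_j$ and $f_i=e_i^*$, and let $i,j,k$ denote distinct indices. By~\eqref{eq:transfer} the $f_i$ commute. Put $p_{ij}=f_if_j^\perp$. The preimage of $\FF+A_{ij}=N_{e_i}\cap N_{e_j^\perp}$ is $R\cap(\KK+p_{ij}Qp_{ji})$, so $p_{ij}\ne0$. Since $e_k$ commutes with $A_{ij}$, \eqref{eq:eigen} gives $\varepsilon_k\in\{0,1\}$ with
$$f_kp_{ij}=\varepsilon_kp_{ij},\qquad f_kp_{ji}=\varepsilon_kp_{ji}.$$
Passing to the opposite of $R$ replaces $f_i$ by $f_i^\perp$ and $\varepsilon_k$ by $1-\varepsilon_k$. So assume $\varepsilon_3=0$. Then $f_2^\perp p_{13}=p_{12}\ne0$ and $f_1^\perp p_{23}=p_{21}\ne0$, whence $\varepsilon_2=\varepsilon_1=0$. Let $g$ be $f_1f_2f_3$ or $f_1^\perp f_2^\perp f_3^\perp$. Then $gIg$ commutes with the preimages of all the $A_{ij}$. As the $A_{ij}$ generate $A$, the set $gIg$ is central. It annihilates $p_{12}$, so $g=0$. Therefore the $f_i$ are orthogonal with sum $1$. The argument shows that, for every triple as in the lemma, either the $e_i^*$ or the $1-e_i^*$ are orthogonal with sum $1$.

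For $y\in A_{ij}$ let $\bar y=(e_i+y)^*-f_i$. This is additive in $y$. It lies in $f_iQf_j$, since $y\lra\bar y$ and $\bar y^2=0$. Apply the last observation to the triple $e_i+y$, $e_j-y$, $e_k$. As $(1-f_i-\bar y)(1-f_k)\ne0$, the first alternative holds, and so
$$(e_j-y)^*=f_j-\bar y .$$
In particular, $\sigma(y)=\bar y$ on $A_{12}$ and $A_{13}$, and $\tau(z)=\bar z$ on $A_{21}$ and $A_{31}$.

For $y\in A_{ij}$ and $z\in A_{jk}$ the idempotents $e_i+y+yz$ and $e_k-z$ commute. Hence so do $f_i+\bar y+\overline{yz}$ and $f_k-\bar z$, which means that
\begin{equation}\label{eq:steinberg}
\overline{yz}=\bar y\,\bar z .
\end{equation}
Let $\{j,k\}=\{2,3\}$, $a\in A_{1j}$, and $b\in A_{j1}$. For $c\in A_{1k}$, two applications of~\eqref{eq:steinberg} give $\overline{abc}=\bar a\bar b\bar c$. By fullness $A_{1j}=A_{1k}A_{kj}$, so by~\eqref{eq:steinberg} the same holds for $c\in A_{1j}$. If instead $b\in A_{k1}$, then $ab=0$ and $\bar a\bar b=0$. This proves~\eqref{eq:hom}.
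\end{proof}

\begin{lemma}\label{lem:M2D}
If $A=M_2(D)$ for a division ring $D$ and $e=E_{11}$, then $(\sigma,\tau)$ is multiplicative.
\end{lemma}
\begin{proof}
For $0\ne a\in D$ let $y=aE_{12}$ and $z=a^{-1}E_{21}$. The idempotents $p=e^\perp-y$ and $q=e-z$ satisfy $q-p\in pAp^\perp$. By Lemma~\ref{lem:add}, $p^*q^*=q^*$ and $q^*p^*=p^*$. Since $p^*=f^\perp-\sigma(y)$ and $q^*=f-\tau(z)$, this reads
$$\sigma(y)\tau(z)=f,\qquad\tau(z)\sigma(y)=f^\perp .$$
So $f,\sigma(E_{12}),\tau(E_{21}),f^\perp$ are matrix units, which identify $Q$ with some $M_2(D')$. From $M^\pm QM^\pm\subseteq M^\pm$ we get $M^+=D'E_{12}$ and $M^-=D'E_{21}$. Thus $\sigma$ and $\tau$ become unital additive bijections $D\to D'$ with $\tau(a^{-1})=\sigma(a)^{-1}$, and $D'$ is a division ring.

For $a\ne0,1$ we apply $\tau$ to the identity $(1-a)^{-1}+(1-a^{-1})^{-1}=1$ and obtain
$$(1-\sigma(a))^{-1}+(1-\sigma(a^{-1}))^{-1}=1 .$$
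Comparison with the same identity for $\sigma(a)$ gives $\sigma(a^{-1})=\sigma(a)^{-1}$, so $\tau=\sigma$. By Hua's theorem~\cite[Theorem~1.15]{Artin}, a unital additive bijection of division rings which preserves inverses is an isomorphism or an anti-isomorphism. This gives~\eqref{eq:hom} or~\eqref{eq:anti}.
\end{proof}

In a general simple ring we have neither a third idempotent nor a supply of inverses. What we use instead is that any two square-zero elements $y,z$ commute with $yz+zy$. Step~1 below adapts the biderivation method of Bre\v sar, Martindale, and Miers~\cite{BMMi}, and Step~3 starts from an idea of Herstein~\cite{Herstein}.

\begin{lemma}\label{lem:infinite}
If $A$ is simple and infinite-dimensional over $\FF$, then a multiplicative pair exists.
\end{lemma}
\begin{proof}
The algebra $A\otimes_\FF A^{\rm op}$ is simple, and its elements which act on $A$ with finite rank form a proper ideal. Hence, for $a_i,b_i\in Y^+$,
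\begin{equation}\label{eq:rank}
\text{if } z\mapsto\textstyle\sum a_izb_i \text{ has finite rank on } Y^-, \text{ then } \sum a_i\otimes b_i=0 .
\end{equation}
In particular, $yY^-y$ is infinite-dimensional for every nonzero $y\in Y^+$, and so is $Y^+$. For $y\in Y^+$ and $z\in Y^-$ define
$$P_y(z)=\sigma^{-1}\bigl(\sigma(y)\tau(z)\sigma(y)\bigr),\qquad P'_z(y)=\tau^{-1}\bigl(\tau(z)\sigma(y)\tau(z)\bigr).$$

{\bf Step 1.} We show that there is $\lambda\in\FF$ with $P_y(z)\in\lambda\, yzy+\FF y$ for all $y,z$.

Fix $y\ne0$. By~\eqref{eq:transfer}, $P_y(z)\in\{y,z\}''$. So $P_y(z)$ commutes with $yz+zy$, that is, $P_y(z)zy=yzP_y(z)$. Hence the biadditive map
$$B(a,b)=P_y(a)by-ybP_y(a)\qquad(a,b\in Y^-)$$
is alternating. It satisfies $B(a,byc)=B(a,b)cy+ybB(a,c)$, and therefore also the same rule in the first variable. Write $\langle a,b\rangle=ayb-bya$. Expanding $B(ayu,byv)$ in two ways gives
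$$B(a,b)\langle u,v\rangle y=y\langle a,b\rangle B(u,v).$$
Replace $v$ by $cyv$ and use $\langle u,cyv\rangle=\langle u,c\rangle yv+cy\langle u,v\rangle$. After cancellation we get
$$B(a,b)\,c\,y\langle u,v\rangle y=y\langle a,b\rangle y\,c\,B(u,v)\qquad(c\in Y^-).$$
Some $y\langle u,v\rangle y$ is nonzero, since otherwise~\eqref{eq:rank} would give $yuy\in\FF y$ for all $u$. So by~\eqref{eq:rank} there is $\lambda_y\in\FF$ with $B(a,b)=\lambda_y\,y\langle a,b\rangle y$ for all $a,b$. The element $x=P_y(a)-\lambda_y\,yay$ then satisfies $xby=ybx$ for all $b\in Y^-$, whence $x\in\FF y$.

Let $y_1,y_2,y_3$ be linearly independent. For nonempty $S\subseteq\{1,2,3\}$ put $y_S=\sum_{i\in S}y_i$ and $\lambda_S=\lambda_{y_S}$. Since $\sigma$ is additive, $\sum_S(-1)^{|S|}P_{y_S}=0$. By~\eqref{eq:rank},
$$\sum_S(-1)^{|S|}\lambda_S\,y_S\otimes y_S=0 .$$
The coefficients of $y_i\otimes y_j$, $i\neq j$, give $\lambda_{\{i,j\}}=\lambda_{\{1,2,3\}}$. Those of $y_i\otimes y_i$ then give $\lambda_{\{i\}}=\lambda_{\{1,2,3\}}$. Hence $\lambda_y=\lambda$ does not depend on $y$. By symmetry, $P'_z(y)\in\lambda'zyz+\FF z$ for a constant $\lambda'$.

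{\bf Step 2.} We show that $\lambda=\lambda'\ne0$, $P_y(z)=\lambda\, yzy$, and $P'_z(y)=\lambda\, zyz$.

Suppose $\lambda=0$. Then $tM^-t\subseteq\KK t$ for every $t\in M^+$. Fix $y\ne0$, put $t=\sigma(y)$, and let $w=\tau(z)$ be such that $twt=\mu t\ne0$. The element $s=\sigma(yzy)$ lies in $\{t,w\}''$. Since $tw+wt$ is a multiple of an element of $\C_R(\{t,w\})$, we get $swt=tws$. Then $\mu\, swt=swtwt=t(wsw)t\in\KK t$, so $swt=tws=\gamma t$ for some $\gamma\in\KK$. Consequently,
$$\gamma^2t=s(wtw)s\in\KK s,\qquad(\gamma+\mu)^2t=(s+t)(wtw)(s+t)\in\KK(s+t).$$
One of $\gamma$ and $\gamma+\mu$ is nonzero, so $s\in\KK t$ and $yzy\in\FF y$. This holds for all $z$ outside a proper subgroup of $Y^-$, hence for all $z$, contrary to~\eqref{eq:rank}. So $\lambda\ne0$, and likewise $\lambda'\ne0$.

Let $x=P_y(z)$. By associativity in $Q$ we have $P_x=P_yP'_zP_y$. Step~1 and~\eqref{eq:rank} now give
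$$\lambda\,x\otimes x=\lambda^2\lambda'\,yzy\otimes yzy .$$
If $yzy\notin\FF y$, this forces $x=\lambda\, yzy$ and $\lambda=\lambda'$. For $y\ne0$ such elements $z$ generate $Y^-$ additively, so $P_y(z)=\lambda\, yzy$ always. The formula for $P'$ follows by symmetry.

{\bf Step 3.} Put $\tau_1(z)=\tau(\lambda^{-1}z)$. By Step~2,
\begin{equation}\label{eq:jordan}
\sigma(yzy)=\sigma(y)\tau_1(z)\sigma(y),\qquad\tau_1(zyz)=\tau_1(z)\sigma(y)\tau_1(z).
\end{equation}
We show that $(\sigma,\tau_1)$ is multiplicative. Let $m(y_1,z,y_2)=\sigma^{-1}(\sigma(y_1)\tau_1(z)\sigma(y_2))$, and abbreviate
$$x=m(y_1,z,y_2),\qquad\tilde x=m(y_2,z,y_1),\qquad X=y_1zy_2,\qquad\tilde X=y_2zy_1 .$$
Linearizing~\eqref{eq:jordan} gives $x+\tilde x=X+\tilde X$ and, for $v\in Y^-$,
$$\sigma(xv\tilde x+\tilde xvx)=\sigma(x)\tau_1(v)\sigma(\tilde x)+\sigma(\tilde x)\tau_1(v)\sigma(x)=\sigma(Xv\tilde X+\tilde XvX).$$
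In the last equality we used~\eqref{eq:jordan} three times on each summand. Put $d=x-X$ and $k=\tilde X-X$, so that $\tilde x=\tilde X-d$. Then~\eqref{eq:rank} yields
$$d\otimes(k-d)+(k-d)\otimes d=0 .$$
So $d$ and $k$ are always linearly dependent.

If $y_1,y_2$ are independent, then $k$ has infinite rank as a function of $z$, and Lemma~\ref{lem:prop} gives $d=c(y_1,y_2)k$. If they are dependent, then $k=0$. Now regard $d$ and $k$ as elements of the vector space of all functions $Y^-\to Y^+$. They depend additively on $y_1$ and on $y_2$. Lemma~\ref{lem:prop}, applied in each of these two variables, shows that $d=ck$ for a constant $c\in\FF$. That is,
$$m(y_1,z,y_2)=(1-c)\,y_1zy_2+c\,y_2zy_1 .$$
By associativity, $m(y_1,z,y_2vy_2)=m(x,v,y_2)$. Inserting the formula for $m$ we obtain
$$c(1-c)(y_2vk-kvy_2)=0\qquad(v\in Y^-).$$
We can choose $y_1,y_2,z$ with $k\notin\FF y_2$, so $c\in\{0,1\}$ by~\eqref{eq:rank}. These two values give~\eqref{eq:hom} and~\eqref{eq:anti}.
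\end{proof}

We have now reached the main result.

\begin{theorem}\label{thm:main}
Let $A$ be either
\begin{itemize}
\item[(a)] a unital simple ring with a nontrivial idempotent, which is not isomorphic to the ring of $2\times2$ matrices over a field, or
\item[(b)] a unital centrally closed prime ring in which $1$ is a sum of three orthogonal full idempotents.
\end{itemize}
Then the following are equivalent for a prime ring $R$.
\begin{itemize}
\item[(i)] The graphs $\Gamma(R)$ and $\Gamma(A)$ are isomorphic.
\item[(ii)] There is a commutation equivalence $R\to A$.
\item[(iii)] $R$ is isomorphic or anti-isomorphic to a central order in $A$.
\end{itemize}
\end{theorem}
\begin{proof}
$(i)\Longrightarrow(ii)$ was noted in the preliminaries.

$(ii)\Longrightarrow(iii)$. By Lemma~\ref{lem:order} it suffices to find a multiplicative pair for an idempotent $e$ such that $e$ and $e^\perp$ are full. In case (b) we use Lemma~\ref{lem:threeidem}. In case (a) all nonzero idempotents are full. If $A$ is infinite-dimensional over $\FF$, we use Lemma~\ref{lem:infinite}. Otherwise $A=M_n(D)$ for a division ring $D$ and $n\ge2$, by Wedderburn's theorem. Then Lemma~\ref{lem:M2D} applies if $n=2$, and Lemma~\ref{lem:threeidem} applies if $n\ge3$.

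$(iii)\Longrightarrow(i)$. A ring and its opposite have the same graph, so let $R$ be a central order in $A$. Its center is $Z=R\cap\FF$, and $\FF$ is the field of fractions of $Z$. If $Z$ is finite, then $Z=\FF$ and $R=A$. Suppose $Z$ is infinite, and let $X$ be an equivalence class of noncentral elements of $A$. Then $X\cap R$ is nonempty and is closed under multiplication by nonzero elements of $Z$, so $|X\cap R|\ge|Z|$. Since $X$ is the union of the sets $c^{-1}(X\cap R)$ with $0\ne c\in Z$, we get $|X|=|X\cap R|$. Arbitrary bijections $X\cap R\to X$ now combine into an isomorphism $\Gamma(R)\to\Gamma(A)$.
\end{proof}

\begin{corollary}\label{cor:simple}
Let $A$ be as in Theorem~\ref{thm:main}. Let $R$ be a simple ring, or a prime ring whose center is a field. Then $\Gamma(R)\cong\Gamma(A)$ if and only if $R$ is isomorphic or anti-isomorphic to $A$.
\end{corollary}
\begin{proof}
A central order has nonzero center, and a nonzero center of a simple ring is a field. A central order whose center is a field is the whole ring.
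\end{proof}

\begin{corollary}
Let $D,E$ be division rings and $m,n$ positive integers. Suppose that $n\ge3$, or that $n=2$ and $D$ is not commutative. Then $\Gamma(M_n(D))\cong\Gamma(M_m(E))$ if and only if $m=n$ and $E$ is isomorphic or anti-isomorphic to $D$.
\end{corollary}
\begin{proof}
Combine Corollary~\ref{cor:simple} with the uniqueness part of the Wedderburn--Artin theorem.
\end{proof}

\begin{remark}
If $H$ is a complex Hilbert space of dimension at least three, then $B(H)$ satisfies hypothesis (b). So a prime ring whose center is a field, and which has the same graph as $B(H)$, is isomorphic or anti-isomorphic to $B(H)$. No norm on the second ring and no set-theoretic hypothesis is needed; compare~\cite{Kuzma}.
\end{remark}

For most rings $A$, including all $M_n(D)$ with $n\ge3$, the assumption that $R$ is prime can be relaxed.

\begin{theorem}\label{thm:semiprime}
Let $A$ be as in Theorem~\ref{thm:main}, but not a ring of $2\times2$ matrices over a division ring. If $R$ is a semiprime ring with $\Gamma(R)\cong\Gamma(A)$, then $R$ has a central ideal $L$ such that $R/L$ is isomorphic or anti-isomorphic to a central order in $A$.
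\end{theorem}
\begin{proof}
Let $L$ be the annihilator of the ideal $J$ generated by all commutators. Since $R$ is semiprime, $L\cap J=0$ and $R/L$ is semiprime. So $L$ is central, and two elements commute in $R$ if and only if they commute modulo $L$. A central ideal annihilates all commutators, so $R/L$ has no nonzero central ideal. We replace $R$ by $R/L$. There is still a commutation equivalence $R\to A$, and by Theorem~\ref{thm:main} it suffices to show that $R$ is prime.

Let $T$ be as in Lemma~\ref{lem:T}. For $t,t'\in T$ we have $t'ht=htt'=0$. So for $r\in R$ the elements $trt$, $htrt$, and $trth$ annihilate $T$ on both sides, and hence lie in $\widehat N$. Thus $tRt\subseteq T$. Note also that if an element $a$ of an ideal $J_1$ commutes with $J_1$, then it is central, because $[a,R]$ lies in $J_1$ and annihilates $J_1$.

Suppose $J_1,J_2$ are nonzero ideals with $J_1\cap J_2=0$. If $T\cap J_i=0$, then $tJ_it=0$, and so $tJ_i=J_it=0$, for all $t\in T$. Then $J_i\subseteq\widehat N$ is commutative and hence central, which is impossible. So we can choose nonzero $t_i\in T\cap J_i$. The elements $t_1$, $t_2$, and $t_1+t_2$ of $\widehat N$ are nonzero and nilpotent, so they are noncentral. Moreover,
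$$\C_R(t_1+t_2)=\C_R(t_1)\cap\C_R(t_2).$$
By Lemma~\ref{lem:cent}(i), applied in $A$, we get $t_1\sim t_1+t_2\sim t_2$. Therefore $t_1$ commutes with $J_1$ and is central, a contradiction. So $R$ is prime.
\end{proof}

Our last example shows what goes wrong when the hypotheses are dropped.

\begin{example}
Let $\FF$ be an infinite field. The graph $\Gamma(M_2(\FF))$ is a disjoint union of $|\FF|$ complete graphs on $|\FF|$ vertices each. The graph of the real quaternions $\mathbb H$ has the same description, with $\FF=\mathbb R$. Thus
$$\Gamma(M_2(\mathbb R))\cong\Gamma(M_2(\mathbb C))\cong\Gamma(\mathbb H).$$
So Theorem~\ref{thm:main} fails for $2\times2$ matrices over a field, and it can fail for simple rings without nontrivial idempotents.

Next, let $n\ge3$ and consider the unital subring
$$R=\{\gamma+sa+s^2b;\ \gamma\in\FF,\ a,b\in M_n(\FF)\}$$
of $M_n(\FF)[s]/(s^3)$. Two of its elements commute exactly when their coefficients at $s$ commute. Every equivalence class, in $R$ as well as in $M_n(\FF)$, has $|\FF|$ elements. Hence $\Gamma(R)\cong\Gamma(M_n(\FF))$, although the only prime quotient of $R$ is $\FF$. So semiprimeness cannot be omitted from Theorem~\ref{thm:semiprime}, and the conjecture of~\cite{AGHM} has no literal extension to infinite fields.
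\end{example}

\end{document}
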